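\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{theo}{Theorem}[section] \newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma} \newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathbb R}
\newcommand{\Za}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rb}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tdg}{\widetilde{dg}}

\begin{document}

\title{\sc Littlewood-Paley decompositions on manifolds with ends of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove two-sided dyadic Littlewood-Paley inequalities on manifolds with ends. For the modified Laplacian, they hold for every monotone profile, including cusps and superexponential ends. For the Laplacian itself, they hold at all frequencies on ends of polynomial growth, without the doubling condition. The latter result uses a gluing theorem: the Laplacian of a complete manifold has a Mikhlin calculus on $L^p$ if and only if the Dirichlet Laplacian outside a compact set has one.
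\end{abstract}

\section{Main results}

Throughout, $(\M,g)$ is a smooth, connected, complete and non compact Riemannian manifold of dimension $n\ge2$, with Laplacian $\Delta_g$ and volume measure $dg$. Fix $\varphi_0\in C_0^\infty(\Ra)$ and $\varphi\in C_0^\infty(0,\infty)$ such that $\varphi_0(\lambda)+\sum_{k\ge0}\varphi(2^{-k}\lambda)=1$ for $\lambda\ge0$. A non negative self-adjoint operator $L$ then has two dyadic square functions,
$$
S_Lu=\Big(|\varphi_0(L)u|^2+\sum_{k\ge0}|\varphi(2^{-k}L)u|^2\Big)^{1/2},\qquad
\dot S_Lu=\Big(\sum_{k\in\Za}|\varphi(2^{-k}L)u|^2\Big)^{1/2}.
$$
We study, for $1<p<\infty$ and $u\in C_0^\infty(\M)$, the equivalences
\begin{equation}\label{LP}
\|S_Lu\|_{L^p}\approx\|u\|_{L^p},\qquad\|\dot S_Lu\|_{L^p}\approx\|u\|_{L^p}.
\end{equation}
The first one localizes the Schr\"odinger or wave equation at high frequencies. The second one also resolves the low frequencies, as global in time problems require.

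On ends modelled on $dr^2+w(r)^{-2}d\theta^2$, one cannot expect (\ref{LP}) for $-\Delta_g$ in general, since it fails in the hyperbolic case $w=e^{-r}$ (see \cite{Ta}). Bouclet \cite{B1} proved the first equivalence, also with temperate weights, for the modified Laplacian and measure
\begin{equation}\label{mod}
\widetilde\Delta_g=w^{(1-n)/2}\Delta_g\,w^{(n-1)/2},\qquad\tdg=w^{n-1}dg,
\end{equation}
and deduced it for $\Delta_g$ when $w$ is itself temperate. He assumes that $w$ is bounded, that $|w^{(k)}|\lesssim w$ for all $k$, and that all derivatives of the rescaled metric are bounded. This excludes cusps and ends of superexponential growth. The second equivalence is not considered there.

Later work has gone in several directions. The one-sided inequality with an $L^2$ remainder of \cite{B1} was extended to bounded geometry in \cite{HSTZ}. Spatially localized inequalities are known on surfaces with cusps \cite{B3} and, at low frequencies, on asymptotically conical manifolds \cite{BM}. Under volume doubling and Gaussian heat kernel bounds, both equivalences follow from the multiplier theorem of \cite{DOS}. However, doubling fails when two ends grow at different rates \cite{GS}. For the model $\Ra^n\sharp(\Ra^k\times\mathbb S^{n-k})$, $n>k\ge3$, Chen, Sikora and Yan \cite{CSY} obtained multiplier bounds that deteriorate at low frequencies, and conjectured that this loss can be removed. The closest result to ours is the recent theorem of Chen, Li and Yan \cite{CLY}, a Mikhlin theorem on that same model, proved using its exact product ends and its heat kernel. A one dimensional model is analyzed in \cite{CHSY}.

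In this paper we remove the growth and derivative conditions on $w$, as well as all bounds on radial derivatives of the metric, and we include the low frequencies. We also show that arbitrary ends can be glued together. The setting is as follows.

\begin{defi}\label{def}
An \emph{end with profile $w$} is an open subset of $\M$ whose closure is diffeomorphic to $[1,\infty)\times S$, with $S$ a closed connected manifold and with boundary $\{1\}\times S$, and on which
$$
g=\sum_{j,k}G_{jk}(r,\theta)V_jV_k,\qquad V=(dr,\,w(r)^{-1}d\theta).
$$
Here $w$ is smooth and positive and, uniformly in $r$ and locally uniformly in the coordinates $\theta$ of $S$,
\begin{equation}\label{G}
(G_{jk})\approx{\rm Id},\qquad|\partial_\theta^\alpha G_{jk}|\le C_\alpha .
\end{equation}
The end is called
\begin{itemize}
\item \emph{locally monotone} if there is $C$ such that, on each interval of length $1$, $w$ is within a factor $C$ of a monotone function;
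\item \emph{expanding} if $w(r')\le Cw(r)$ for $r'\ge r$;
\item \emph{polynomial} if it is expanding and $w(r)\le Cw(2r)$.
\end{itemize}
We call $\M$ a \emph{manifold with ends} if it is the disjoint union of a compact set and finitely many such ends, whose profiles may differ.
\end{defi}

On such a manifold we put $r=1$ on the compact part, extend the profiles to a smooth positive function $w$ on $\M$, and define $\widetilde\Delta_g$ and $\tdg$ by (\ref{mod}). A temperate weight of order $M\in\mathbb N$ is a measurable $W>0$ such that $W(r')\le CW(r)(1+|r-r'|)^M$. We set
$$
|F|_N=\max_{j\le N}\sup_{\lambda>0}\lambda^j|F^{(j)}(\lambda)|,\qquad
|F|_N^+=\max_{j\le N}\sup_{\lambda\ge0}(1+\lambda)^j|F^{(j)}(\lambda)|.
$$
An operator $L$ has the \emph{Mikhlin property} if there is $N$ such that $\|F(L)\|_{L^p\to L^p}\le C_p|F|_N$ for all $1<p<\infty$ and all $F\in C^N(0,\infty)$, with the convention $F(0)=0$.

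\begin{theo}\label{A}
Let $\M$ be a manifold with ends and $1<p<\infty$.

{\rm(i)} If the ends are locally monotone and $W$ is a temperate weight of order $M$, then
$$
\|W(r)u\|_{L^p(\M,\tdg)}\approx\|W(r)S_{-\widetilde\Delta_g}u\|_{L^p(\M,\tdg)} .
$$
Moreover, $WF(-\widetilde\Delta_g)W^{-1}$ has norm $\lesssim|F|^+_{2n+4+M}$ on $L^p(\M,\tdg)$.

{\rm(ii)} If the ends are expanding, then $-\widetilde\Delta_g$ has the Mikhlin property with respect to $\tdg$, and
$$
\|u\|_{L^p(\M,\tdg)}\approx\|\dot S_{-\widetilde\Delta_g}u\|_{L^p(\M,\tdg)} .
$$
\end{theo}

The profiles of \cite{B1} are comparable to constants on unit intervals, so part (i) contains Theorems 1.2 and 1.5 of that paper. It also covers every monotone profile, such as the cusps $w=e^{r}$ and $w=e^{r^2}$, or $w=\exp(-e^r)$, for which the curvature is unbounded below. Part (ii) applies to every non increasing profile.

We turn to $\Delta_g$ itself. For an open set $\Omega\subset\M$, let $P_\Omega\ge0$ be the Dirichlet Laplacian on $L^2(\Omega,dg)$, so that $P_\M=-\Delta_g$. The next theorem makes no assumption on the geometry at infinity.

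\begin{theo}\label{B}
Let $\K\subset\M$ be compact with non empty interior. Then $-\Delta_g$ has the Mikhlin property if and only if $P_{\M\setminus\K}$ has it.
\end{theo}

The Dirichlet Laplacian of a disjoint union is a direct sum, which gives the following.

\begin{coro}\label{sum}
A connected sum of finitely many complete non compact manifolds has the Mikhlin property if and only if each summand has it.
\end{coro}

Call an open set \emph{Gaussian} if it is isometric to an open subset of a complete manifold that is volume doubling and whose heat kernel is bounded by $C\,{\rm vol}(B(x,\sqrt t))^{-1}e^{-cd(x,y)^2/t}$.

\begin{theo}\label{C}
Assume that $\M$ has infinite volume and that, outside a compact set, it is a finite disjoint union of polynomial ends and Gaussian open sets. Then $-\Delta_g$ has the Mikhlin property and, for all $1<p<\infty$,
$$
\|u\|_{L^p(\M,dg)}\approx\|\dot S_{-\Delta_g}u\|_{L^p(\M,dg)}\approx\|S_{-\Delta_g}u\|_{L^p(\M,dg)} .
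$$
\end{theo}

This covers all connected sums of manifolds satisfying the Li-Yau estimates, with any number of ends, parabolic or not, and in particular the model of \cite{CLY}. It also covers $w=r^{-\gamma}$ for every $\gamma\ge0$. For $\gamma>1$, even a single such end is not doubling: balls centered at distance $R$, with radius comparable to $R$, can have volume $R^n$ or $R^{1+\gamma(n-1)}$. We do not try to optimize $N$ and we prove nothing at $p=1$. On its model, \cite{CLY} needs only $N>(n+3)/2$ and includes a Hardy space estimate.

Several of our tools have well known sources. Combining a holomorphic calculus with vector valued bounds is the method of Kriegler and Weis \cite{KW}. The detection of singular integrals through vector fields goes back to Beals and to Coifman and Meyer \cite{CM}, and is applied to resolvents on ends in \cite{B2}. Operator valued kernels are used for Grushin operators in \cite{JST}, and our point dependent scale $\delta$ is inspired by Shen's critical radius \cite{Sh}. For the Riesz transform, gluing from exterior problems appears in \cite{Ca,He}. The almost rank one effect of the junction at low energy is visible in \cite{GS,HS}.

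\section{Multipliers and resolvents}

We first reduce everything to two estimates on resolvents. The parameter $h$ runs over a set $\Lambda$, which is either $\Lambda_\infty=2^{\Za}$ or $\Lambda_1=\Lambda_\infty\cap(0,1]$. For a family of operators, $\Rb_p(A_h)$ denotes the best constant in
$$
\Big\|\Big(\sum_h|A_hf_h|^2\Big)^{1/2}\Big\|_p\le\Rb_p(A_h)\Big\|\Big(\sum_h|f_h|^2\Big)^{1/2}\Big\|_p .
$$
This is an operator norm on $L^p(\ell^2)$, so it is submultiplicative and obeys duality and interpolation. Also $\Rb_2(A_h)=\sup_h\|A_h\|_{2\to2}$ and $\Rb_p(A_h)\le\sum_h\|A_h\|_{p\to p}$.

From now on $|z|\le8$, $z\notin[0,\infty)$ and $\mu=\min(1,{\rm dist}(z,[0,\infty)))$. Implicit constants never depend on $h$ or $z$. Given $L\ge0$, put
$$
T_h=(h^2L-z)^{-1},\qquad\Pi_h=(h^2L+1)^{-1},\qquad Q_h=\Pi_{h/2}-\Pi_h=q(h^2L),
$$
where $q(\lambda)=3\lambda/((1+\lambda)(4+\lambda))$. For a weight $W$, bounded above and below on compact sets, the two estimates are
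\begin{align}
\Rb_p(WT_hW^{-1})&\le C_p\,\mu^{-N},\label{R}\\
\Big\|W\Big(\sum_{h\in\Lambda}|Q_hf|^2\Big)^{1/2}\Big\|_p&\le C_p\|Wf\|_p .\label{S}
\end{align}
We fix $\psi\in C_0^\infty(1/2,4)$ with $\sum_{j\in\Za}\psi(4^j\lambda)=1$ for $\lambda>0$.

\begin{prop}\label{crit}
Assume that, for all $1<p<\infty$, (\ref{R}) holds for $W$ and (\ref{S}) holds for $W$ and $W^{-1}$.

If $\Lambda=\Lambda_1$, then $\|WF(L)W^{-1}\|_{p\to p}\lesssim|F|^+_{N+1}$ and $\|WS_Lu\|_p\approx\|Wu\|_p$.

If $\Lambda=\Lambda_\infty$, then $\|WF(L)W^{-1}\|_{p\to p}\lesssim|F|_{N+1}$ and, when $\ker L=0$, $\|W\dot S_Lu\|_p\approx\|Wu\|_p$.
\end{prop}

\begin{proof}
A function $G\in C_0^{N+1}(-1,5)$ has an extension $\widetilde G$, supported in $[-1,5]+i[-1,1]$, with $|\bar\partial\widetilde G|\lesssim\|G\|_{C^{N+1}}|{\rm Im}\,z|^N$. The Helffer-Sj\"ostrand formula $G(h^2L)=\pi^{-1}\int\bar\partial\widetilde G(z)\,T_h\,dx\,dy$, Minkowski's inequality and (\ref{R}) give
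\begin{equation}\label{HS}
\Rb_p(WG_h(h^2L)W^{-1})\lesssim\sup_h\|G_h\|_{C^{N+1}}
\end{equation}
for any family of such functions. Take $G_h(\lambda)=F(h^{-2}\lambda)\psi(\lambda)q(\lambda)^{-2}$. If $\Lambda=\Lambda_\infty$, then
$$
\langle F(L)f,v\rangle=\sum_h\langle G_h(h^2L)Q_hf,Q_hv\rangle .
$$
By the Cauchy-Schwarz and H\"older inequalities, (\ref{HS}) and (\ref{S}), this is $O(|F|_{N+1}\|Wf\|_p\|W^{-1}v\|_{p'})$. If $\Lambda=\Lambda_1$, there is one more term $G(L)$, with $G$ supported in $[0,1]$. We extend $G$ to the left of $0$ and use (\ref{HS}) with $h=1$.

Applying the multiplier bound to $\pm\varphi_0+\sum_{k\ge0}\pm\varphi(2^{-k}\cdot)$, or to $\sum_{k\in\Za}\pm\varphi(2^{-k}\cdot)$, and using Khintchine's inequality, we get the upper bounds on the square functions. By duality they also hold for $(W^{-1},p')$, and for cutoffs $\tilde\varphi_0,\tilde\varphi$ equal to $1$ on the supports of $\varphi_0,\varphi$. The lower bound for $\dot S_L$ follows from $\langle u,v\rangle=\sum_k\langle\varphi(2^{-k}L)u,\tilde\varphi(2^{-k}L)v\rangle$, and the one for $S_L$ is obtained in the same way.
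\end{proof}

We use two published results.
\begin{itemize}
\item If $e^{-tL}$ is a symmetric contraction semigroup on all $L^p$, then $\|m(L)\|_{p\to p}\le C_p\|m\|_\infty$ for $1<p<\infty$ and $m$ bounded and holomorphic in the right half plane, with $m(0)=0$ (Cowling \cite{Co}, extending Stein \cite{St}).
\item If $\Omega$ is Gaussian, then $P_\Omega$ has the Mikhlin property. This is \cite[Theorem 3.1]{DOS}, since the Dirichlet heat kernel is dominated by the ambient one.
\end{itemize}
Every relatively compact open set is Gaussian, because it embeds isometrically in a closed manifold.

\begin{lemm}\label{markov}
Let $L=P_\Omega$, with $\Omega$ any open set, and let $W=1$, $\Lambda=\Lambda_\infty$. Then (\ref{S}) holds and $\Rb_p(\Pi_h)<\infty$ for all $1<p<\infty$. Moreover, $L$ has the Mikhlin property if and only if (\ref{R}) holds for all $1<p<\infty$ with an $N$ independent of $p$.
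\end{lemm}

\begin{proof}
The sums $\sum_h\pm q(h^2\lambda)$ are uniformly bounded in the right half plane, so Cowling's theorem and Khintchine's inequality give (\ref{S}). Since $\Pi_h$ is sub-Markovian, for $v\ge0$ we have
$$
\int\sum_h|\Pi_hf_h|^2v\le\int\sum_h|f_h|^2\,\sup_h\Pi_hv .
$$
The Hopf-Dunford-Schwartz maximal theorem on $L^{(p/2)'}$ then bounds $\Rb_p(\Pi_h)$ for $p\ge2$, and duality gives $p<2$. By Proposition \ref{crit}, (\ref{R}) implies the Mikhlin property.

Conversely, assume the Mikhlin property with order $N$. Taking $F=1$ shows that the projection on $\ker L$ is bounded on $L^p$, and $T_h=-z^{-1}$ on $\ker L$. We may thus assume $f_h\perp\ker L$. Bounded operators on $L^p$ extend to $L^p(\ell^2)$. Hence Khintchine's inequality gives, for $\chi$ supported in $[1/4,6]$,
$$
\Big\|\Big(\sum_{h,j}|\chi(4^jL)f_h|^2\Big)^{1/2}\Big\|_p\lesssim\|\chi\|_{C^N}\Big\|\Big(\sum_h|f_h|^2\Big)^{1/2}\Big\|_p .
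$$
For $\chi=\psi$ the reverse inequality follows by duality. Choose $\tilde\psi\in C_0^\infty(1/4,6)$ equal to $1$ on ${\rm supp}\,\psi$. Fourier series on $[0,8]$ give
$$
\frac{\psi(\lambda)}{h^24^{-j}\lambda-z}=\sum_{\nu\in\Za}c_{hj\nu}\,e^{i\pi\nu\lambda/4}\tilde\psi(\lambda),\qquad|c_{hj\nu}|\lesssim\mu^{-N-3}(1+|\nu|)^{-N-2}.
$$
Apply the reverse inequality to $(T_hf_h)$, then the direct one to $\chi=e^{i\pi\nu\lambda/4}\tilde\psi$, and sum over $\nu$. This gives $\Rb_p(T_h)\lesssim\mu^{-N-3}$.
\end{proof}

\section{The resolvent on the ends}

In this section $L=P_\Omega$, and we are in one of three situations.
\begin{itemize}
\item[(L)] $\Omega=\M$ is a manifold with locally monotone ends, and $\Lambda=\Lambda_1$.
\item[(E)] $\Omega=\M$ is a manifold with expanding ends, and $\Lambda=\Lambda_\infty$.
\item[(D)] $\Omega$ is the part $\{r>2\}$ of one expanding end, and $\Lambda=\Lambda_\infty$. Nothing outside this end is used.
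\end{itemize}
Multiplying $w$ by a function of $r$ that is bounded above and below affects neither the hypotheses nor the conclusions, so we assume $w=1$ where $r\le2$. We put $a=w^{1-n}$ and $\widetilde A=a^{1/2}Aa^{-1/2}$ for any operator $A$. On an end, $dg\approx a\,dr\,d\theta$ and $|\partial_ru|\lesssim|\nabla u|$. Let $\mathcal H=H_0^1(\Omega)$, with the norm
$$
\|u\|_h^2=\|u\|_{L^2(dg)}^2+h^2\|\nabla u\|_{L^2(dg)}^2 .
$$

\subsection{Traces}

In case (L), let $I$ run over the intervals $[j/3,(j+1)/3)$, $j\ge4$, and let $I^*$ be the concentric open interval of length $1$. Let $\chi_I\in C_0^\infty(I^*)$ be translates of a fixed cutoff, equal to $1$ on $I$. In cases (E) and (D), take the single interval $I=I^*=[4/3,\infty)$ and $\chi_I=1$. In all cases, on each end, $a\approx a_I$ on $I^*$ for a monotone function $a_I$, which is non decreasing in cases (E) and (D).

For $u\in C_0^\infty(\Omega)$, put $m(r)=\int_S|u(r,\theta)|^2d\theta$. Integrating from $r$ in the direction in which $a_I$ increases, we get
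\begin{equation}\label{mono}
m(r)\le\int_{I^*}\one_{\{a_I(\rho)\ge a_I(r)\}}\,|(\chi_Im)'(\rho)|\,d\rho,\qquad r\in I .
\end{equation}
Since $\int a|m'|\lesssim\|u\|_2\|\nabla u\|_2$, and since $h\le1$ in case (L),
\begin{equation}\label{var}
\sum_I\int_{I^*}a\,|(\chi_Im)'|\,d\rho\lesssim h^{-1}\|u\|_h^2,\qquad h\in\Lambda .
\end{equation}
These two inequalities contain all that this section uses about the profile. They imply
\begin{equation}\label{trace}
\sup_{r\ge4/3}a(r)m(r)+\|u\|^2_{L^2(\{r\le2\})}\lesssim h^{-1}\|u\|_h^2,\qquad h\in\Lambda .
\end{equation}
Indeed, the bound on the first term is immediate. The bound on the second is trivial if $h\le1$ or in case (D). Otherwise it follows from the first and from the Poincar\'e inequality $\|u\|^2_{L^2(\{r\le2\})}\lesssim\|\nabla u\|_2^2+\int_{\{r=2\}}|u|^2$.

Compactify $\M$ by adding $\{\infty\}\times S$ to each end, and let $V$ be the unit ball of $\Ra^{n-1}$. A \emph{box} is an open set $\U$ with coordinates $(s,y)$, which extend near its closure and in which $s$ runs over an interval and $y$ over $V$. We allow two kinds:
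\begin{itemize}
\item \emph{radial} boxes, where $s=r>3/2$ may reach $\infty$ and $y$ is a chart of $S$;
\item \emph{interior} boxes, which are relatively compact in $\{r<2\}$.
\end{itemize}
The \emph{slices} of $\U$ are the sets $\{s\}\times V$, and its \emph{core} is the part where $y\in V/2$. On a box, $a$ depends only on $s$, and $\tdg=b\,ds\,dy$ with $b\approx1$. By (\ref{trace}), together with the usual trace inequality in interior boxes, the map $\gamma_su=a(s)^{1/2}u(s,\cdot)$ satisfies
\begin{equation}\label{gamma}
\|\gamma_s\|_{\mathcal H\to L^2(V)}\lesssim h^{-1/2}.
\end{equation}

Say that $(\U,\U')$ is a \emph{good pair} if $\U=\U'$ or if their closures in the compactification are disjoint. The square of the compactified manifold is covered by finitely many products of cores of good pairs. These cores generate a finite partition of $\M$ such that, for any two of its sets $B,B'$, the product $B\times B'$ lies in one of those products. In case (D) we cover only $\overline\Omega$, and use only radial boxes. It therefore suffices to estimate operators from the core of $\U'$ to the core of $\U$, for one good pair.

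Let $D=D(s,s')$ be the distance between the slice $s$ of $\U$ and the slice $s'$ of $\U'$. Then
\begin{equation}\label{D}
|s-s'|\lesssim D .
\end{equation}
For two radial boxes this holds because $r$ is Lipschitz, and in one interior box because $s$ is. In the remaining cases, one box is interior, so its coordinate $s$ is bounded, and $D\gtrsim1+|s'|$ (or symmetrically).

\subsection{Kernel estimates}

Let $\mathcal Y$ be the set of the vector fields $\partial_{y_i}$ and $y_j\partial_{y_i}$ on $\Ra^{n-1}$. For $Y\in\mathcal Y$, write $\widehat Y=Y_y+Y_{y'}$, acting on distributions $k(y,y')$.

\begin{lemm}\label{CZ}
Let $K$ be an operator on $L^2(V)$ with kernel $k$. Assume that $\widehat Y_1\cdots\widehat Y_jk$ is the kernel of an operator of norm at most $1$ on $L^2(V)$, for all $0\le j\le2n+1$ and $Y_i\in\mathcal Y$. Then, for $1<p<\infty$ and every Muckenhoupt weight $\omega\in A_p(\Ra^{n-1})$, the norm of $\one_{V/2}K\one_{V/2}$ on $L^p(\omega)$ is bounded in terms of $n$, $p$ and the $A_p$ constant of $\omega$.
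\end{lemm}

\begin{proof}
See Appendix \ref{app}.
\end{proof}

Let $A:\mathcal H\to\mathcal H'$ be given by the bilinear form $\int(h^2\langle du,dv\rangle_g-zuv)\,dg$, so that $T_hf=A^{-1}(f\,dg)$. Write $\top$ for transposition, and set $K_h(s,s')=\gamma_sA^{-1}\gamma_{s'}^\top$. For $f$ supported in $\U'$, we have on $\U$
\begin{equation}\label{rep}
(\widetilde T_hf)(s,\cdot)=\int K_h(s,s')\,(bf)(s',\cdot)\,ds' .
\end{equation}

\begin{prop}\label{kernel}
There is $c>0$ such that, for $h\in\Lambda$, $1<p<\infty$ and $\omega\in A_p$,
$$
\|\one_{V/2}K_h(s,s')\one_{V/2}\|_{L^p(\omega)\to L^p(\omega)}\lesssim\mu^{-2n-2}\,h^{-1}e^{-c\mu D/h}.
$$
\end{prop}

\begin{proof}
Fix $Y_1,\dots,Y_j\in\mathcal Y$ with $j\le2n+1$. As the pair is good, cutoffs provide vector fields $X_i$ on $\M$ that equal $Y_i$, in the respective coordinates, near the closures of both boxes. We choose them so that, for large $r$, they are fields on $S$ independent of $r$. In case (D) we choose them tangent to the level sets of $r$. For small $t\in\Ra^j$, let
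$$
\Phi_t=e^{t_1X_1}\circ\dots\circ e^{t_jX_j},\qquad\phi_t=e^{t_1Y_1}\circ\dots\circ e^{t_jY_j},\qquad g_t=\Phi_t^*g .
$$
Then $\Phi_t$ preserves $\Omega$ and acts on both boxes by $(s,y)\mapsto(s,\phi_t(y))$. For large $r$ it only moves $\theta$. Hence $g_t$ has the same profile as $g$, and (\ref{G}) gives
\begin{equation}\label{gt}
g_t\approx g,\qquad|\partial_t^\alpha g_t|_g\le C_\alpha\quad\mbox{uniformly on }\Omega .
\end{equation}
No derivative of $w$, and no radial derivative of $G$, occurs here.

Define $A_t$ like $A$, with $g_t$ in place of $g$. By (\ref{gt}), $t\mapsto A_t$ is smooth in the norm of operators $\mathcal H\to\mathcal H'$, with derivatives bounded uniformly in $h$ and $z$. The spectral theorem for the Laplacian of $g_t$ gives
$$
\|A_t^{-1}\|\lesssim\sup_{\lambda\ge0}\frac{1+\lambda}{|\lambda-z|}\lesssim\mu^{-1}.
$$
We now use the Combes-Thomas conjugation. Let $\beta=c\mu h^{-1}\min(D,d')$, where $d'$ is the distance to the slice $s'$. The operator $e^\beta A_te^{-\beta}$ is obtained by replacing $du$ and $dv$ by $du-u\,d\beta$ and $dv+v\,d\beta$. Since $h|d\beta|\le c\mu$, it differs from $A_t$ by $O(c\mu)$, and its $t$-derivatives remain bounded. For small $c$ its inverse therefore has norm $O(\mu^{-1})$, and differentiating the inverse gives
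$$
\|\partial_t^\alpha(e^\beta A_t^{-1}e^{-\beta})\|_{\mathcal H'\to\mathcal H}\lesssim\mu^{-|\alpha|-1}.
$$
We have $\beta=0$ on the slice $s'$ and $\beta=c\mu D/h$ on the slice $s$. So, by (\ref{gamma}),
\begin{equation}\label{dt}
\|\partial_t^\alpha(\gamma_sA_t^{-1}\gamma_{s'}^\top)\|_{L^2(V)\to L^2(V)}\lesssim\mu^{-|\alpha|-1}h^{-1}e^{-c\mu D/h}.
\end{equation}

Finally, $A_t^{-1}=J_tA^{-1}J_t^\top$, where $J_tu=u\circ\Phi_t$. Let $k$ be the kernel of $K_h(s,s')$, which is defined on a slightly larger ball than $V$ in each variable. Then $\gamma_sA_t^{-1}\gamma_{s'}^\top$ has kernel $k(\phi_t(y),\phi_t(y'))$. Applying $\partial_{t_1}\cdots\partial_{t_j}$ at $t=0$ yields $\widehat Y_j\cdots\widehat Y_1k$. The result follows from (\ref{dt}) and Lemma \ref{CZ}.
\end{proof}

\begin{prop}\label{vect}
Let $W_h$, $h\in\Lambda$, be positive functions of $r$, constant for $r\le2$, such that
$$
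W_h(r)\le CW_h(r')(1+|r-r'|/h)^M .
$$
Then $\Rb_p(W_h\widetilde T_hW_h^{-1})\lesssim\mu^{-2n-3-M}$ with respect to $\tdg$, for all $1<p<\infty$.
\end{prop}

\begin{proof}
By duality we may assume $p\ge2$. Work between the cores of a good pair. The weights are constant on slices, and their ratio is $O((1+D/h)^M)$. By Proposition \ref{kernel} and (\ref{D}), $W_h\widetilde T_hW_h^{-1}$ has a representation (\ref{rep}) whose kernel has norm on $L^2(\omega)$ at most
$$
C\mu^{-2n-2-M}\,\Theta_h(s-s'),\qquad\Theta_h(s)=h^{-1}e^{-c'\mu|s|/h}.
$$
Note that $\int\Theta_h\lesssim\mu^{-1}$, and that convolution by $\Theta_h$ is dominated by $C\mu^{-1}{\rm M}_s$. Here ${\rm M}_s$ and ${\rm M}_y$ denote the Hardy-Littlewood maximal operators in $s$ and in $y$.

Let $v\ge0$ have norm $1$ in $L^{(p/2)'}(ds\,dy)$, and fix $1<\tau<(p/2)'$. For each $s$, the function $\omega(s,\cdot)=({\rm M}_yv^\tau)^{1/\tau}(s,\cdot)$ dominates $v(s,\cdot)$. Unless it vanishes, it is an $A_1$ weight whose constant depends only on $\tau$ and $n$ (Coifman-Rochberg, see \cite[Chapter 7]{Du}). The Minkowski and Cauchy-Schwarz inequalities in $s'$ give
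\begin{align*}
\iint\sum_h|W_h\widetilde T_hW_h^{-1}f_h|^2v
&\lesssim\mu^{-2(2n+2+M)-1}\iint\sum_h(\Theta_h*|f_h|^2)\,\omega\\
&\lesssim\mu^{-2(2n+3+M)}\iint\sum_h|f_h|^2\,{\rm M}_s\omega .
\end{align*}
Since ${\rm M}_s\omega$ is bounded in $L^{(p/2)'}$, H\"older's inequality concludes the proof.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{A}}

For (i) we are in situation (L), and we may assume that $W$ is constant for $r\le2$. For (ii) we are in situation (E) with $W=1$. In that case the volume is infinite, so $\ker\Delta_g=0$. Proposition \ref{vect} gives (\ref{R}) for $-\widetilde\Delta_g$ with $N=2n+3+M$. By Proposition \ref{crit}, and since $W^{-1}$ is also temperate, it remains to prove (\ref{S}) for $\widetilde Q_h$. We deduce it from (\ref{S}) for $Q_h$ by cutting $\M$ into pieces on which $a$ is almost constant.

The \emph{cells} are the set $\{r<3\}$ and, on each end, the non empty sets
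$$
\{r\in I,\ r\ge3,\ 2^k\le a_I(r)<2^{k+1}\}\times S,\qquad k\in\Za .
$$
Each of the latter is the product of an interval with $S$, because $a_I$ is monotone. On it, let $\delta$ be the distance from $r$ to the endpoints of the interval. On $\{r<3\}$, let $\delta=\min(1,3-r)$. Then:
\begin{itemize}
\item $\delta>0$ almost everywhere;
\item on each cell, $a$ and $W$ are comparable to constants, uniformly;
\item each slice lies in one cell, and $\delta$ is constant on it;
\item a slice is at distance $\gtrsim\delta$ from all other cells.
\end{itemize}

\begin{lemm}\label{thin}
For $\eta>0$, $h\in\Lambda$ and $u\in\mathcal H$,
$$
\|\one_{\{\delta\le\eta\}}u\|^2_{L^2(dg)}\lesssim\frac\eta h\,\|u\|_h^2 .
$$
\end{lemm}

\begin{proof}
The part where $2<r<3$ has length at most $\eta$ in $r$, and the part where $r\le2$ is empty unless $\eta\ge1$. Both are controlled by (\ref{trace}). Each other cell meets $\{\delta\le\eta\}$ in length at most $2\eta$. Hence, for $\rho\in I^*$,
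$$
\int_{I\cap[3,\infty)}\one_{\{\delta(r)\le\eta,\ a_I(r)\le a_I(\rho)\}}\,a_I(r)\,dr\le\sum_{2^k\le a_I(\rho)}2\eta\,2^{k+1}\le8\eta\,a_I(\rho).
$$
Multiply (\ref{mono}) by $a_I(r)$, integrate over $\{r\ge3,\ \delta\le\eta\}$, sum over $I$, and use (\ref{var}).
\end{proof}

Summing over the cells $J$, write
$$
\widetilde Q_h=\sum_J\one_J\widetilde Q_h\one_J+E_h .
$$
Since $a$ and $W$ are almost constant on $J$, Lemma \ref{markov} gives
$$
\Big\|W\Big(\sum_h|\widetilde Q_h\one_Jf|^2\Big)^{1/2}\Big\|_{L^p(J,\tdg)}\lesssim\|Wf\|_{L^p(J,\tdg)} .
$$
Summing $p$-th powers over $J$ proves (\ref{S}) for the first part. For the second, define
$$
E^jf=\sum_{h\in\Lambda}\one_{\{2^{-j-1}h<\delta\le2^{-j}h\}}E_hf,\qquad j\in\Za .
$$
At each point this sum has at most one term, and $(\sum_h|E_hf|^2)^{1/2}\le\sum_j|E^jf|$ almost everywhere. So it suffices to sum the norms of the operators $WE^jW^{-1}$.

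Between the cores of a good pair, $E^j$ has a representation (\ref{rep}) in which $h$ is determined by $s$. Its kernel vanishes unless the two slices are in different cells, and then $D\gtrsim2^{-j}h+|s-s'|$. Proposition \ref{kernel} with $z=-1$, at the scales $h$ and $h/2$, gives for $1<p_1<\infty$
$$
\|WE^jf(s,\cdot)\|_{L^{p_1}(V/2)}\lesssim e^{-c2^{-j}}\,{\rm M}_s\big(\|Wf\|_{L^{p_1}(V/2)}\big)(s).
$$
Therefore, on $L^{p_1}(\M,\tdg)$,
\begin{equation}\label{Ej1}
\|WE^jW^{-1}\|_{p_1\to p_1}\lesssim e^{-c2^{-j}}.
\end{equation}
This is summable over $j\le0$ and bounded for $j>0$.

For $j>0$ there is a gain on $L^2$. The spectral theorem gives $\sum_h\|Q_hu\|_h^2\lesssim\|u\|_{L^2(dg)}^2$. Put $u=a^{-1/2}f$ and apply Lemma \ref{thin} with $\eta=2^{-j}h$. We obtain
\begin{equation}\label{Ej2}
\|E^jf\|^2_{L^2(\tdg)}\lesssim2^{-j}\sum_h\Big(\|Q_hu\|_h^2+\sum_J\|Q_h\one_Ju\|_h^2\Big)\lesssim2^{-j}\|f\|^2_{L^2(\tdg)} .
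\end{equation}
Choose $\vartheta\in(0,1)$ and $p_1\in(1,\infty)$ with $1/p=(1-\vartheta)/2+\vartheta/p_1$. Interpolating, with change of measure, between (\ref{Ej2}) and (\ref{Ej1}) for the temperate weight $W^{1/\vartheta}$, we get
$$
\|WE^jW^{-1}\|_{p\to p}\lesssim2^{-j(1-\vartheta)/2},\qquad j>0 .
$$
This proves (\ref{S}), and hence the theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{B}}

Put $\Omega=\M\setminus\K$, and let $(X,X')$ be either $(\M,\Omega)$ or $(\Omega,\M)$. For an open set $Y$, write $T^Y$ and $\Pi^Y$ for the operators $T_h$ and $\Pi_h$ associated with $P_Y$, extended by zero to $L^2(\M)$. We omit the index $h\in\Lambda_\infty$. By Lemma \ref{markov}, we may assume (\ref{R}) for $X'$, with $W=1$, and we must prove it for $X$. By duality it is enough to consider $p\ge2$.

Fix a connected, relatively compact, smooth open set $\Oo\supset\K$. Since $X\cap\Oo$ is Gaussian, it also satisfies (\ref{R}), and we take the same $N\ge1$ as for $X'$. We treat separately $h\le h_0$ and $h>h_0$, where $h_0\ge1$ will be a constant times $\mu^{-N}$.

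\medskip
\noindent{\bf The range $h\le h_0$.} We begin with a local estimate. If $(-h^2\Delta_g-z)u=0$ in a fixed neighborhood $\mathcal V$ of a compact set $\mathcal C$, then
\begin{equation}\label{loc}
\|u\|_{C^1(\mathcal C)}\lesssim\mu^{-2n-1}\|u\|_{L^1(\mathcal V)} .
\end{equation}
For $h\ge1$ this is interior elliptic regularity. For $h\le1$, the same regularity on balls of radius comparable to $h$ bounds $|u|+h|\nabla u|$, on any compact set, by $Ch^{-n}$ times the $L^1$ norm of $u$ on a fixed neighborhood of that set. Next, let $\chi,\tilde\chi\in C_0^\infty(\mathcal V)$ with $\tilde\chi=1$ near ${\rm supp}\,\chi$. Then $\chi u=T^\M h^2[-\Delta_g,\chi]u$, so
$$
\|\chi u\|_h\lesssim(h/\mu)\,\|\tilde\chi u\|_h .
$$
Using the elliptic bound, then this inequality $2n+1$ times with nested cutoffs, and then the elliptic bound again, we get (\ref{loc}).

Write $1=\chi_0+\chi_1$, with $\chi_0\in C_0^\infty(\Oo)$ equal to $1$ near $\K$. Choose smooth $\tilde\chi_i$ equal to $1$ near ${\rm supp}\,\chi_i$, with $\tilde\chi_0\in C_0^\infty(\Oo)$ and with $\tilde\chi_1=0$ near $\K$. On $L^2(X)$, set
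$$
T^\flat=\tilde\chi_0T^{X\cap\Oo}\chi_0+\tilde\chi_1T^{X'}\chi_1 .
$$
Then $\Rb_p(T^\flat)\lesssim\mu^{-N}$ and $(h^2P_X-z)T^\flat=1+E$, where
$$
E=h^2[-\Delta_g,\tilde\chi_0]T^{X\cap\Oo}\chi_0+h^2[-\Delta_g,\tilde\chi_1]T^{X'}\chi_1 .
$$
The commutator with $\tilde\chi_i$ is supported in a compact subset of $\Oo\setminus\K$ disjoint from ${\rm supp}\,\chi_i$. So $Ef$ is supported in $\Oo$, and (\ref{loc}) gives, with $N_1=N+2n+1$,
$$
\|Ef\|_\infty\lesssim h^2\mu^{-N_1}\|f\|_{p_1},\qquad p_1\in\{p,p'\}.
$$
In particular $E:L^p\to L^2\cap L^p$ and $E^\top:L^2\to L^p$ have norms $O(h^2\mu^{-N_1})$. The identity $T^X=T^\flat-T^XE$ and its transpose give
$$
T^X=T^\flat-(T^\flat)^\top E+E^\top T^XE .
$$
In the last term we only need $\|T^X\|_{2\to2}\le\mu^{-1}$. Thus $\|T^X-T^\flat\|_{p\to p}\lesssim(h^2+h^4)\mu^{-2N_1-1}$. Summing over dyadic $h$,
\begin{equation}\label{high}
\Rb_p(T^X;\,h\le h_0)\lesssim h_0^4\,\mu^{-2N_1-1}.
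\end{equation}

\medskip
\noindent{\bf The range $h>h_0$.} The following lemma shows that the effect of $\K$ behaves like an operator of rank one, up to a small error.

\begin{lemm}\label{rank}
For $h\ge1$, we can write $\Pi^\M-\Pi^\Omega=\Gamma+\Gamma'$, where $\|\Gamma'\|_{p\to p}\lesssim h^{-1}$ for $p\ge2$ and where, pointwise,
$$
|\Gamma f|\le\Pi^\M|f|,\qquad|\Gamma U\Gamma f|\le C\|U\|_{2\to2}\,\Pi^\M|f|
$$
for all $f\in L^2(\M)$ and every bounded operator $U$ on $L^2(\M)$.
\end{lemm}

\begin{proof}
In $H^1(\M)$ with the norm $\|\cdot\|_h$, let $H$ be the orthogonal projection on $H_0^1(\Omega)^\perp$. The weak formulations of the two resolvents give $\Pi^\M-\Pi^\Omega=H\Pi^\M$.

If $u\ge0$ near $\K$, then the negative part of $Hu$ belongs to $H_0^1(\Omega)$ and is thus orthogonal to $Hu$. Hence $Hu\ge0$, which is the weak maximum principle. Fix $\chi\in C_0^\infty(\M)$ with $0\le\chi\le1$ and $\chi=1$ near $\K$, and let $\Psi=H\chi$. Then $\Psi\ge0$, and $\Psi=1$ on $\K$, so $\Psi\neq0$. Testing against $(\Psi-1)_+$ shows that $\Psi\le1$. Define
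$$
\Gamma=H(\Pi^\M-\Pi^\Oo),\qquad\Gamma'=H\Pi^\Oo .
$$
For $f\ge0$ we have $0\le\Pi^\Oo f\le\Pi^\M f$. So $\Gamma$ and $\Gamma'$ preserve positivity, and both are dominated by $\Pi^\M$.

In particular $\|\Gamma'\|_{1\to1}\le1$. If $0\le f\le1$, then $\Pi^\Oo f\le h^{-2}P_\Oo^{-1}1\le Ch^{-2}$, and the maximum principle gives $\Gamma'f\le Ch^{-2}\Psi\le Ch^{-2}$. By interpolation, $\|\Gamma'\|_{p\to p}\lesssim h^{-2/p'}\le h^{-1}$ for $p\ge2$.

Fix a compact neighborhood $\K_1\subset\Oo$ of $\K$. The function $v=(\Pi^\M-\Pi^\Oo)|f|$ is a non negative solution of $(-\Delta_g+h^{-2})v=0$ in $\Oo$. Put $\lambda(f)=\inf_{\K_1}v$. Harnack's inequality gives $v\le C\lambda(f)$ on $\K_1$, uniformly for $h\ge1$. By the maximum principle,
$$
\lambda(f)\Psi\le\Gamma|f|\le C\lambda(f)\Psi .
$$
The left inequality implies $\lambda(f)\Psi\le\Pi^\M|f|$, and hence $\lambda(f)\|\Psi\|_2\le\|f\|_2$. Applying the last bound to $U\Gamma f$, we find
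$$
|\Gamma U\Gamma f|\le C\lambda(U\Gamma f)\Psi\le C\,\frac{\|U\|\,\|\Gamma f\|_2}{\|\Psi\|_2}\,\Psi\le C^2\|U\|\,\lambda(f)\Psi\le C^2\|U\|\,\Pi^\M|f| .\qedhere
$$
\end{proof}

Let $\kappa=1+z$ and $U^Y=(1-\kappa\Pi^Y)^{-1}=1+\kappa T^Y$. Then $T^Y=\Pi^YU^Y$ and $\|U^Y\|_{2\to2}\lesssim\mu^{-1}$. We have $\Pi^X=\Pi^{X'}+\sigma(\Gamma+\Gamma')$ with $\sigma=\pm1$, and $\Rb_p(U^{X'})\lesssim\mu^{-N}$. By the lemma, $\Rb_p(\Gamma';h>h_0)\lesssim h_0^{-1}$. The same bounds hold for $\Rb_2$.

Take $h_0=C_1\mu^{-N}$ with $C_1$ large. For $h>h_0$, the operator
$$
U'=(1-\kappa\Pi^{X'}-\sigma\kappa\Gamma')^{-1}=U^{X'}(1-\sigma\kappa\Gamma'U^{X'})^{-1}
$$
is given by a Neumann series converging on $L^2(\ell^2)$ and on $L^p(\ell^2)$, and $\Rb_p(U')\lesssim\mu^{-N}$. Two applications of the resolvent identity give
$$
U^X=U'+\sigma\kappa\,U'\Gamma U'+\kappa^2\,U'(\Gamma U^X\Gamma)U' .
$$
By Lemmas \ref{rank} and \ref{markov}, $\Rb_p(\Gamma)\lesssim1$ and $\Rb_p(\Gamma U^X\Gamma)\lesssim\mu^{-1}$. Hence $\Rb_p(T^X;h>h_0)\lesssim\mu^{-2N-1}$. Together with (\ref{high}), this proves (\ref{R}) for $X$ with the exponent $4N+2N_1+1$, which does not depend on $p$. \hfill$\Box$

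\subsection{Proof of Theorem \ref{C}}

The main step concerns a single end.

\begin{prop}\label{poly}
If $\Omega$ is the part $\{r>2\}$ of a polynomial end, then $P_\Omega$ has the Mikhlin property with respect to $dg$.
\end{prop}

\begin{proof}
We are in situation (D), and we must prove (\ref{R}) on $L^p(\Omega,dg)$. There is $M$ such that $1\lesssim a(r)/a(r')\lesssim(r/r')^M$ for $r\ge r'$. Hence $W_h=a(r+h)^{1/p-1/2}$ satisfies the hypothesis of Proposition \ref{vect} on $\Omega$, with this $M$, for every $p$.

For $0<\epsilon<1$, let $\one_{\rm in}$ and $\one_{\rm out}$ be the indicator functions of $\{r\le\epsilon h\}$ and $\{r>\epsilon h\}$ in $\Omega$. On the second set $a(r+h)\approx a(r)$, with constants depending on $\epsilon$. Since $\|u\|_{L^p(dg)}=\|a^{1/p-1/2}\,a^{1/2}u\|_{L^p(\tdg)}$, Proposition \ref{vect} gives, with respect to $dg$,
\begin{equation}\label{out}
\Rb_p(\one_{\rm out}T_h\one_{\rm out})\le C_{\epsilon,p}\,\mu^{-2n-3-M}.
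\end{equation}

On the other hand, (\ref{trace}) and $\|\Pi_hf\|_h\le\|f\|_2$ show that $\|\one_{\rm in}\Pi_h\|_{2\to2}\lesssim\epsilon^{1/2}$. Interpolate this with the bounds on $\Rb_{p_1}(\Pi_h)$ from Lemma \ref{markov}, and use duality. We can then fix $\epsilon$ so small that the families $\one_{\rm in}\Pi_h$ and $\Pi_h\one_{\rm in}$ have $\Rb_2$ and $\Rb_p$ at most $1/18$.

With $\kappa=1+z$, we have $T_h=\Pi_h+\kappa\Pi_hT_h=\Pi_h+\kappa T_h\Pi_h$. Therefore
\begin{multline*}
(1-\kappa\Pi_h\one_{\rm in})\,T_h\,(1-\kappa\one_{\rm in}\Pi_h)\\
=\Pi_h(1-\kappa\one_{\rm in}\Pi_h)+\kappa\Pi_h\one_{\rm out}\Pi_h+\kappa^2\Pi_h\one_{\rm out}T_h\one_{\rm out}\Pi_h .
\end{multline*}
Since $|\kappa|\le9$, the two outer factors on the left are inverted by Neumann series on $L^2(\ell^2)$ and $L^p(\ell^2)$. So (\ref{out}) yields $\Rb_p(T_h)\lesssim\mu^{-2n-3-M}$, and Lemma \ref{markov} concludes the proof.
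\end{proof}

To finish, enlarge the compact set of Theorem \ref{C} to a compact set $\K$ with non empty interior that meets each polynomial end exactly in $\{r\le2\}$. Open subsets of Gaussian sets are Gaussian. By Proposition \ref{poly} and \cite{DOS}, $P_{\M\setminus\K}$ is thus a finite direct sum of operators with the Mikhlin property. By Theorem \ref{B}, $-\Delta_g$ has this property too, and so it satisfies (\ref{R}) and (\ref{S}) by Lemma \ref{markov}. Its kernel is trivial because the volume is infinite. Proposition \ref{crit}, applied with $\Lambda_\infty$ and with $\Lambda_1$, gives the two equivalences. \hfill$\Box$

\appendix

\section{Proof of Lemma \ref{CZ}}\label{app}

Put $d=n-1$. We show that $k$ is $C^1$ off the diagonal and that
\begin{equation}\label{std}
|k(y,y')|+|y-y'|\,|\nabla k(y,y')|\le C|y-y'|^{-d},\qquad y\ne y'\in\tfrac34V .
\end{equation}
Granting this, take $\chi\in C_0^\infty(\frac34V)$ equal to $1$ on $V/2$. Then $\chi K\chi$ is bounded on $L^2(\Ra^d)$ and has a standard kernel. It is therefore a Calder\'on-Zygmund operator with controlled constants, and such operators are bounded on $L^p(\omega)$ for $\omega\in A_p$ \cite[Chapter 7]{Du}. This gives the lemma.

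Fix $y_0\ne y_0'$ in $\frac34V$ and put $\varrho=|y_0-y_0'|$. Choose $j$ such that the $j$-th coordinates of these points differ by at least $\varrho/\sqrt d$. Rescale by setting
$$
k_0(\xi,\xi')=\varrho^dk(y_0+\varrho\xi,\,y_0+\varrho\xi'),
$$
which preserves operator norms on $L^2$. We work on the product $\mathcal B$ of the balls of radius $1/(8\sqrt d)$ centered at $0$ and at $(y_0'-y_0)/\varrho$. There $|\xi_j-\xi_j'|\ge1/(2\sqrt d)$. The fields
$$
Z_i=\partial_{\xi_i}+\partial_{\xi_i'},\qquad Z_i'=\xi_j\partial_{\xi_i}+\xi_j'\partial_{\xi_i'}
$$
are linear combinations of the $\widehat Y$, $Y\in\mathcal Y$, with bounded constant coefficients. Hence any product of at most $2d+3=2n+1$ of them maps $k_0$ to the kernel of an operator of norm $O(1)$. After multiplication by a product of cutoffs, such a kernel has a bounded Fourier transform. It is therefore bounded in $H^{-d-1}_{\rm loc}(\mathcal B)$.

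On $\mathcal B$ we have
$$
\partial_{\xi_i}=\frac{Z_i'-\xi_j'Z_i}{\xi_j-\xi_j'},\qquad\partial_{\xi_i'}=Z_i-\partial_{\xi_i} .
$$
So all derivatives of $k_0$ of order at most $2d+3$ are bounded in $H^{-d-1}_{\rm loc}(\mathcal B)$, and $k_0$ is bounded in $H^{d+2}_{\rm loc}(\mathcal B)$. In dimension $2d$ this space embeds in $C^1$. Evaluating at the center of $\mathcal B$ and scaling back gives (\ref{std}). \hfill$\Box$

\end{document}
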